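\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Uniform mixing with transcendental eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC2020: 05C50, 11T22, 11J85, 81P45.
Keywords: quantum walk, uniform mixing, Cayley graph, Gauss period, discrete Fourier transform.}

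\begin{abstract}
A problem of Coutinho and Guo, refining a conjecture of Mullin, asks whether the transition matrix of a continuous-time quantum walk has only roots of unity as eigenvalues at a time of uniform mixing. We study the problem through a system of polynomial equations on these eigenvalues and answer it in the negative, with an explicit Cayley graph on $625$ vertices. More generally, the spectrum of every abelian Cayley graph agrees modulo $\Z$ with that of a graph admitting uniform mixing. Hence every real abelian number field is generated by the eigenvalues of such a graph, and the transition matrix can have arbitrarily large transcendence degree. Under Schanuel's conjecture, no other field occurs for mixing at a rational multiple of $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

A finite simple graph $X$ with $v\geqslant2$ vertices and adjacency matrix $A$ is said to admit \emph{uniform mixing} at a real time $\tau$ if every entry of the \emph{transition matrix}
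\[
U(\tau)=\exp(i\tau A)
\]
has absolute value $1/\sqrt v$. In other words, the continuous-time quantum walk on $X$ is found at all vertices with equal probability at time $\tau$, wherever it starts. This forces $\tau\neq0$ and $X$ to be connected. The eigenvalues of $U(\tau)$ are the numbers $e^{i\tau\theta}$, where $\theta$ runs over the eigenvalues of $X$. We call $X$ \emph{integral} if every $\theta$ is an integer. An account of the subject and its open problems is given in \cite{CG}.

\begin{notation}
A \emph{connection set} in an abelian group $G$ is a subset $C$ of $G\setminus\{0\}$ with $C=-C$. The \emph{Cayley graph} $\Cay(G,C)$ has vertex set $G$, with $a$ and $b$ adjacent when $a-b\in C$.
\end{notation}

The first examples are due to Moore and Russell \cite{MR}, who showed that hypercubes admit uniform mixing at time $\pi/4$. Ahmadi, Belk, Tamon and Wendler \cite{ABTW} then found that the complete graphs with this property are $K_2$, $K_3$ and $K_4$. Later, Godsil, Mullin and Roy \cite{GMR} determined the strongly regular examples, while Chan \cite{Chan} and Godsil and Zhan \cite{GZ} constructed many Cayley graphs over groups of exponent at most $4$.

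In 2013, Mullin \cite{Mullin} conjectured that $e^{i\tau}$ is a root of unity whenever uniform mixing occurs at time $\tau$. For irregular graphs this needs amendment, as the claw $K_{1,3}$ admits uniform mixing at time $2\pi/\sqrt{27}$ \cite{GZ}. Even there, however, the eigenvalues of $U(\tau)$ are cube roots of unity. Coutinho and Guo observed in 2024 that they are roots of unity in every known example, and posed the following as \cite[Open Problem 3.1]{CG}.

\begin{question}\label{q:main}
If a graph admits uniform mixing at time $\tau$, must all eigenvalues of $U(\tau)$ be roots of unity?
\end{question}

The closest result is that of Godsil, Mullin and Roy \cite{GMR}: by the Gelfond--Schneider theorem, a regular graph must be integral if $U(\tau)$ is a scalar multiple of an algebraic matrix. They combined this with Haagerup's theorem \cite{Haagerup} on the finiteness of cyclic $p$-roots to exclude uniform mixing on cycles of prime length $p\geqslant5$. Coutinho and Guo pointed to the cycle $C_9$ as a possible counterexample to Question~\ref{q:main}, but it has recently been shown not to admit uniform mixing by Cao and Zhu \cite{CZ} and by Gray, Patel and Young \cite{GPY}.

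In this paper we show that the answer to Question~\ref{q:main} is no. Our approach follows Xia's work \cite{Xia} on cyclotomic difference sets. Instead of evaluating Gauss sums, Xia regards them as unknowns in a system of polynomial equations, rewrites the system by the discrete Fourier transform, and obtains nonexistence when its solutions are finite in number. We treat the eigenvalues of $U(\tau)$ in the same way and exploit the other alternative. Our system has solutions with free parameters, and we build graphs whose walks pass through them. Arbitrary Gauss periods can then be added to the spectrum without being evaluated, because they move only the free parameters.

The paper is arranged as follows. Section~\ref{s:pre} collects facts on the discrete Fourier transform, Cayley graphs and transcendental numbers. Section~\ref{s:cond} sets up the system and reduces the problem to finding connection sets that satisfy a congruence. These sets are constructed in Section~\ref{s:exist}. In Section~\ref{s:main} we obtain a counterexample on $625$ vertices (Theorem~\ref{t:625}) and prove that, modulo $\Z$, every abelian Cayley spectrum is compatible with uniform mixing (Theorem~\ref{t:univ}). We close with a conditional converse (Theorem~\ref{t:conv}) and the questions that remain.

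\section{Preliminaries}\label{s:pre}

\begin{notation}
Fix an integer $n\geqslant2$. Put $R=\Z/n\Z$ and $\zeta=e^{2\pi i/n}$, and let $R^*$ be the group of units of $R$. The standard bilinear form on $R^d$ is written $a\cdot\xi$.
\end{notation}

\subsection{Discrete Fourier transform}

The discrete Fourier transform (DFT) of a function $f\colon R^d\to\C$ and its inversion formula are
\[
\hat f(a)=\sum_{\xi\in R^d}\zeta^{-a\cdot\xi}f(\xi),\qquad
f(\xi)=\frac1{n^d}\sum_{a\in R^d}\zeta^{a\cdot\xi}\hat f(a).
\]
We call $f$ \emph{homogeneous} if $f(u\xi)=f(\xi)$ for all $u\in R^*$ and $\xi\in R^d$. Such a function is in particular even.

\begin{lemma}\label{l:hom}
If $f$ is homogeneous and integer-valued, then so is $\hat f$.
\end{lemma}

\begin{proof}
Let $u\in R^*$. Substituting $u^{-1}\xi$ for $\xi$ gives $\hat f(ua)=\hat f(a)$. The automorphism $\zeta\mapsto\zeta^u$ of $\Q(\zeta)$ sends $\hat f(a)$ to $\hat f(ua)$, and so fixes it. Hence the algebraic integer $\hat f(a)$ is rational.
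\end{proof}

\subsection{Cayley graphs}

For a connection set $C$ in $R^d$, put
\[
\theta_C(\xi)=\sum_{c\in C}\zeta^{c\cdot\xi},\qquad\xi\in R^d.
\]
The following is standard: the characters of $R^d$ form an orthogonal basis of eigenvectors for the adjacency matrix.

\begin{proposition}\label{p:cay}
The eigenvalues of $\Cay(R^d,C)$ are the real numbers $\theta_C(\xi)$, $\xi\in R^d$, and their sum is $0$. If $z(\xi)=e^{i\tau\theta_C(\xi)}$, then the $(a,b)$-entry of $U(\tau)$ is $\hat z(b-a)/n^d$.
\end{proposition}

\subsection{Transcendental numbers}

Part (a) below is the Gelfond--Schneider theorem \cite[Chapter 2]{Baker}. Part (b) is due to Diaz \cite{Diaz} (see also \cite{Waldschmidt}), and is needed only for Corollary~\ref{c:fields}(b).

\begin{proposition}\label{p:trans}
Let $\lambda$ be a nonzero complex number and $\beta$ an algebraic number of degree $\delta\geqslant2$.
\begin{itemize}
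\item[(a)] At least one of $e^\lambda$ and $e^{\beta\lambda}$ is transcendental.
\item[(b)] If $e^\lambda$ is algebraic and different from $1$, then $\Q(e^{\beta\lambda},e^{\beta^2\lambda},\dots,e^{\beta^{\delta-1}\lambda})$ has transcendence degree at least $\lfloor(\delta+1)/2\rfloor$ over $\Q$.
\end{itemize}
\end{proposition}

\section{Necessary and sufficient conditions}\label{s:cond}

\subsection{A system of polynomial equations}

Consider the system
\begin{equation}\label{e:z}
\sum_{\xi\in R^d}\frac{z(\xi)}{z(\xi+b)}=0,\qquad b\in R^d\setminus\{0\},
\end{equation}
in the nonzero unknowns $z(\xi)$, $\xi\in R^d$. After clearing denominators it is a polynomial system over $\Q$.

\begin{notation}
Denote by $L_{n,d}$ the variety of solutions of \eqref{e:z} with $\prod_\xi z(\xi)=1$. For a nowhere vanishing function $z$ on $R^d$, write $z^*=1/z$.
\end{notation}

\begin{lemma}\label{l:dft}
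A nowhere vanishing function $z$ satisfies \eqref{e:z} if and only if
\begin{equation}\label{e:zhat}
\hat z(a)\,\widehat{z^*}(-a)=n^d,\qquad a\in R^d.
\end{equation}
\end{lemma}

\begin{proof}
Let $W(b)$ be the sum in \eqref{e:z}, so that $W(0)=n^d$. Then
\[
\hat z(a)\,\widehat{z^*}(-a)=\sum_{\xi,\xi'}\zeta^{a\cdot(\xi'-\xi)}\frac{z(\xi)}{z(\xi')}=\hat W(-a).
\]
By the inversion formula, $\hat W$ is constant with value $n^d$ exactly when $W$ vanishes away from $0$.
\end{proof}

\begin{proposition}\label{p:crit}
Let $C$ be a connection set in $R^d$ and $z(\xi)=e^{i\tau\theta_C(\xi)}$. Then $\Cay(R^d,C)$ admits uniform mixing at time $\tau$ if and only if $z$ satisfies \eqref{e:z}, and in that case $z\in L_{n,d}$.
\end{proposition}

\begin{proof}
Here $z^*=\bar z$, so \eqref{e:zhat} says that $|\hat z(a)|^2=n^d$ for all $a$. By Proposition~\ref{p:cay}, this is uniform mixing. The product of the $z(\xi)$ is $1$ because the eigenvalues sum to $0$.
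\end{proof}

The argument used for prime cycles in \cite{GMR} shows where a nonintegral example has to lie.

\begin{proposition}\label{p:isol}
If the function $z$ in Proposition~\ref{p:crit} is an isolated point of $L_{n,d}$, then $\Cay(R^d,C)$ is integral.
\end{proposition}

\begin{proof}
An isolated point of a variety defined over $\Q$ has algebraic coordinates. Apply Proposition~\ref{p:trans}(a) with $\lambda=i\tau|C|$, for which $e^\lambda=z(0)$. It shows that each $\theta_C(\xi)/|C|$ is rational. Since $\theta_C(\xi)$ is an algebraic integer, it lies in $\Z$.
\end{proof}

\subsection{Solutions with free parameters}

From now on $d=2k$, and points of $R^d$ are written $(x,y)$ with $x,y\in R^k$. The solutions in the next lemma are classical. They are those of the Maiorana--McFarland construction \cite{McFarland,KSW}, and Backelin's families of cyclic roots \cite{Backelin} are their analogue in cyclic groups.

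\begin{lemma}\label{l:mm}
For every permutation $\rho$ of $R^k$ and every function $c\colon R^k\to\C\setminus\{0\}$, the function $z(x,y)=c(y)\zeta^{x\cdot\rho(y)}$ satisfies \eqref{e:z}.
\end{lemma}

\begin{proof}
Let $a,b\in R^k$ and $y_a=\rho^{-1}(a)$. Summing over $x$ first, we find
\[
\hat z(a,b)=n^kc(y_a)\zeta^{-b\cdot y_a},\qquad
\widehat{z^*}(-a,-b)=n^kc(y_a)^{-1}\zeta^{b\cdot y_a}.
\]
The product is $n^{2k}$, and Lemma~\ref{l:dft} applies.
\end{proof}

Our task is to reach one of these solutions with a simple graph.

\begin{definition}\label{d:adm}
Let $N$ be a positive multiple of $n$. A connection set $C_0$ in $R^k\times R^k$ is \emph{$N$-admissible} if it is disjoint from $\{0\}\times R^k$, the function $\theta_{C_0}$ is integer-valued, and
\begin{equation}\label{e:adm}
\theta_{C_0}(x,y)\equiv\frac Nn\,\bigl(x\cdot\rho(y)\bigr)+g(y)\pmod N,\qquad x,y\in R^k,
\end{equation}
for some permutation $\rho$ of $R^k$ and some function $g\colon R^k\to\Z$.
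\end{definition}

The right side of \eqref{e:adm} is well defined modulo $N$, as $x\cdot\rho(y)$ is a residue modulo $n$.

\begin{theorem}\label{t:free}
Suppose that $C_0$ is $N$-admissible, and let $S$ be any connection set in $R^k$. Put $C=C_0\cup(\{0\}\times S)$. Then $\Cay(R^{2k},C)$ admits uniform mixing at time $2\pi/N$, and its eigenvalues are
\begin{equation}\label{e:sum}
\theta_C(x,y)=\theta_{C_0}(x,y)+\theta_S(y),\qquad x,y\in R^k.
\end{equation}
\end{theorem}

\begin{proof}
The union defining $C$ is disjoint, which gives \eqref{e:sum}. For $\tau=2\pi/N$ we deduce from \eqref{e:adm} that
\[
e^{i\tau\theta_C(x,y)}=c(y)\zeta^{x\cdot\rho(y)},\qquad\text{where }c(y)=e^{i\tau(g(y)+\theta_S(y))}.
\]
The theorem now follows from Lemma~\ref{l:mm} and Proposition~\ref{p:crit}.
\end{proof}

\section{Existence of admissible sets}\label{s:exist}

\subsection{A set in $\F_5^4$}

In this subsection $n=5$, $R=\F_5$ and $k=2$. Let
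\[
D=\{(0,0),\ (0,2),\ (\pm1,2),\ (\pm1,3),\ (\pm2,1),\ (\pm2,3)\}\subset\F_5^2.
\]

\begin{lemma}\label{l:D}
There is a function $Q\colon\F_5^2\to\F_5$ such that, for all $\alpha,\beta,\gamma\in\F_5$,
\[
\sum_{(r,s)\in D}(\gamma+r\alpha+s\beta)^4=-\gamma\beta(\alpha^2-\beta^2)+Q(\alpha,\beta).
\]
\end{lemma}

\begin{proof}
Let $m_{ij}=\sum_{(r,s)\in D}r^is^j$, computed in $\Z$ with the listed representatives. By symmetry $m_{ij}=0$ for odd $i$, and
\[
m_{00}=10,\quad m_{01}=20,\quad m_{02}=50,\quad m_{20}=20,\quad m_{21}=42,\quad m_{03}=134.
\]
Expand the sum in powers of $\gamma$. The coefficients of $\gamma^4$, $\gamma^3$ and $\gamma^2$ involve only the $m_{ij}$ with $i+j\leqslant2$, and so vanish in $\F_5$. The coefficient of $\gamma$ is
\[
4(3m_{21}\alpha^2\beta+m_{03}\beta^3)=-(\alpha^2\beta-\beta^3).
\]
Take $Q(\alpha,\beta)$ to be the constant term.
\end{proof}

\begin{notation}\label{n:P}
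Define vectors $u_j,a_j,b_j\in\F_5^2$ by the table
\[
\begin{array}{c|ccc}
j&u_j&a_j&b_j\\ \hline
1&(1,0)&(3,1)&(1,0)\\
2&(0,1)&(1,3)&(0,1)\\
3&(-1,-1)&(1,-1)&(1,1)
\end{array}
\]
and put
\[
P=\{(u_j,\,ra_j+sb_j)\mid 1\leqslant j\leqslant3,\ (r,s)\in D\},\qquad
P_0=\{tc\mid t\in\F_5^*,\ c\in P\}.
\]
\end{notation}

\begin{proposition}\label{p:625}
The set $P_0$ has $120$ elements and is $25$-admissible.
\end{proposition}

\begin{proof}
The $u_j$ are pairwise linearly independent, and $a_j,b_j$ are linearly independent for each $j$. Hence $P$ consists of $30$ pairwise nonproportional vectors. It follows that $P_0$ is a connection set of size $120$ disjoint from $\{0\}\times\F_5^2$.

Let $Z(x,y)$ be the number of $c\in P$ with $c\cdot(x,y)=0$. The sum $\sum_{t\in\F_5^*}\zeta^{tw}$ is $4$ for $w=0$ and $-1$ otherwise, so
\begin{equation}\label{e:Z}
\theta_{P_0}(x,y)=5Z(x,y)-30.
\end{equation}
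Write $\gamma_j=u_j\cdot x$, $\alpha_j=a_j\cdot y$ and $\beta_j=b_j\cdot y$. Since $1-w^4$ is the indicator of $w=0$ in $\F_5$, Lemma~\ref{l:D} gives, modulo $5$,
\[
Z(x,y)\equiv\sum_{c\in P}\bigl(1-(c\cdot(x,y))^4\bigr)
=\sum_{j=1}^3\gamma_j\beta_j(\alpha_j^2-\beta_j^2)-\sum_{j=1}^3Q(\alpha_j,\beta_j).
\]
The last sum depends only on $y$. With $h=y_1y_2(y_1+y_2)$, the values of $\beta_j(\alpha_j^2-\beta_j^2)$ for $j=1,2,3$ are
\begin{align*}
y_1\bigl((3y_1+y_2)^2-y_1^2\bigr)&=3y_1^3+h,\\
y_2\bigl((y_1+3y_2)^2-y_2^2\bigr)&=3y_2^3+h,\\
(y_1+y_2)\bigl((y_1-y_2)^2-(y_1+y_2)^2\bigr)&=h.
\end{align*}
As $(\gamma_1,\gamma_2,\gamma_3)=(x_1,x_2,-x_1-x_2)$, the terms in $h$ cancel. Therefore
\[
Z(x,y)\equiv3x_1y_1^3+3x_2y_2^3+g_0(y)\pmod5
\]
for some function $g_0\colon\F_5^2\to\Z$. The map $\rho(y)=(3y_1^3,3y_2^3)$ permutes $\F_5^2$ because $\gcd(3,4)=1$. By \eqref{e:Z}, the congruence \eqref{e:adm} holds with $N=25$ and $g=5g_0-30$.
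\end{proof}

\subsection{Arbitrary modulus}

We return to an arbitrary $n\geqslant2$ and put $N=n^3$. We first solve a congruence like \eqref{e:adm} on $R^2$ with multiplicities allowed, and then remove the multiplicities by using more coordinates.

\begin{lemma}\label{l:rho}
There is a permutation $\rho_0$ of $R$ such that $\rho_0(uy)=u^{-1}\rho_0(y)$ for all $u\in R^*$ and $y\in R$.
\end{lemma}

\begin{proof}
Every element of $R$ can be written as $ue$, where $u\in R^*$ and $e$ is a positive divisor of $n$. Here $e$ is unique, and $u$ is unique modulo $n/e$. Thus $\rho_0(ue)=u^{-1}e$ is well defined. This map is its own inverse and has the required property.
\end{proof}

\begin{lemma}\label{l:T}
There are $R^*$-invariant subsets $T_1,\dots,T_{N-1}$ of $(R\setminus\{0\})\times R$ and a function $h\colon R\to\Z$ such that the sums
\[
t_j(x,y)=\sum_{(a,b)\in T_j}\zeta^{ax+by},\qquad x,y\in R,
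\]
are integers satisfying
\begin{equation}\label{e:T}
-\sum_{j=1}^{N-1}t_j(x,y)\equiv n^2\,x\rho_0(y)+h(y)\pmod N.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(x,y)\in\{0,\dots,n-1\}$ be the representative of $x\rho_0(y)$. By Lemma~\ref{l:rho} the function $F$ is homogeneous, so by Lemma~\ref{l:hom} its transform $\hat F$ is homogeneous and integer-valued. Let $\mu(a,b)\in\{0,\dots,N-1\}$ be the residue of $-\hat F(a,b)$ modulo $N$. Then $\mu=-\hat F+N\nu$, where both $\mu$ and $\nu$ are homogeneous and integer-valued. Define
\[
T_j=\{(a,b)\in R^2\mid a\neq0,\ \mu(a,b)\geqslant j\},\qquad
h(y)=\sum_{b\in R}\mu(0,b)\zeta^{by}.
\]
The sets $T_j$ are $R^*$-invariant, and Lemma~\ref{l:hom} shows that $t_j$, $h$ and $\hat\nu$ are integer-valued. A pair $(a,b)$ with $a\neq0$ lies in exactly $\mu(a,b)$ of the $T_j$. Hence, by the inversion formula,
\[
\sum_{j=1}^{N-1}t_j(x,y)+h(y)=\sum_{a,b\in R}\mu(a,b)\zeta^{ax+by}=-n^2F(x,y)+N\hat\nu(-x,-y).
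\]
Reducing modulo $N$ gives \eqref{e:T}.
\end{proof}

\begin{theorem}\label{t:adm}
If $k\geqslant3n^3-2$, then $R^k\times R^k$ contains an $n^3$-admissible set.
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_k$ be the standard basis of $R^k$. Since $k-1\geqslant3(N-1)$, for each $\ell\in\{1,\dots,k\}$ we can choose pairwise disjoint $3$-element subsets $I_{\ell,1},\dots,I_{\ell,N-1}$ of $\{1,\dots,k\}\setminus\{\ell\}$. Let $K_{\ell,j}$ be the subgroup of $R^k$ consisting of the vectors supported on $I_{\ell,j}$. It has order $n^3=N$, so
\begin{equation}\label{e:K}
\sum_{\kappa\in K_{\ell,j}\setminus\{0\}}\zeta^{\kappa\cdot y}\in\{N-1,\,-1\},\qquad y\in R^k.
\end{equation}
With $T_j$ as in Lemma~\ref{l:T}, let $C_0$ be the set of all vectors
\[
(ae_\ell,\ be_\ell+\kappa),\qquad 1\leqslant\ell\leqslant k,\quad 1\leqslant j\leqslant N-1,\quad(a,b)\in T_j,\quad\kappa\in K_{\ell,j}\setminus\{0\}.
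\]
Each element of $C_0$ arises only once in this way. Indeed, its first component determines $\ell$ and $a$, because $a\neq0$. Its second component then determines $b$ and $\kappa$, and the nonzero vector $\kappa$ determines $j$. Moreover $C_0$ is disjoint from $\{0\}\times R^k$, and $C_0=-C_0$ because $T_j=-T_j$. We therefore have
\[
\theta_{C_0}(x,y)=\sum_{\ell=1}^k\sum_{j=1}^{N-1}t_j(x_\ell,y_\ell)\sum_{\kappa\in K_{\ell,j}\setminus\{0\}}\zeta^{\kappa\cdot y}.
\]
This is an integer, and \eqref{e:K} and \eqref{e:T} yield
\[
\theta_{C_0}(x,y)\equiv-\sum_{\ell=1}^k\sum_{j=1}^{N-1}t_j(x_\ell,y_\ell)
\equiv n^2\sum_{\ell=1}^kx_\ell\,\rho_0(y_\ell)+\sum_{\ell=1}^kh(y_\ell)\pmod N.
\]
Thus \eqref{e:adm} holds with $\rho(y)=(\rho_0(y_1),\dots,\rho_0(y_k))$.
\end{proof}

\section{Main results and conjectures}\label{s:main}

\subsection{Counterexamples}

We can now answer Question~\ref{q:main}.

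\begin{theorem}\label{t:625}
Let $P_0$ be as in Notation~\ref{n:P}, and let
\[
X=\Cay\bigl(\F_5^4,\ P_0\cup\{\pm(0,0,1,0)\}\bigr).
\]
Then $X$ is a $122$-regular graph on $625$ vertices that admits uniform mixing at time $2\pi/25$, and $U(2\pi/25)$ has a transcendental eigenvalue. In fact $U(t)$ has a transcendental eigenvalue for every real $t\neq0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:625}, we may apply Theorem~\ref{t:free} with $C_0=P_0$ and $S=\{\pm(1,0)\}$. This gives the valency and uniform mixing at time $2\pi/25$. Taking $y=(1,0)$ in \eqref{e:sum} shows that $X$ has an eigenvalue $\theta$ in $\Z+2\cos(2\pi/5)$, which is irrational. For $t\neq0$, Proposition~\ref{p:trans}(a) with $\lambda=122it$ and $\beta=\theta/122$ shows that one of the eigenvalues $e^{122it}$ and $e^{it\theta}$ of $U(t)$ is transcendental.
\end{proof}

The last assertion rules out the weaker possibility that the eigenvalues are roots of unity at some other mixing time. It also shows that the walk on $X$ is not periodic: if $U(t)$ were a scalar matrix for some $t\neq0$, then the scalar would be a root of unity, since $\det U(t)=1$.

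The next theorem shows that this example is not an accident.

\begin{theorem}\label{t:univ}
Let $H$ be a finite abelian group whose exponent divides $n\geqslant2$, and let $Y=\Cay(H,S)$ be any Cayley graph of $H$. Then there is a connected abelian Cayley graph $X$ with the following properties.
\begin{itemize}
\item[(a)] $X$ admits uniform mixing at time $\tau=2\pi/n^3$.
\item[(b)] $Y$ is an induced subgraph of $X$.
\item[(c)] The sets of eigenvalues of $X$ and of $Y$ have the same image in $\mathbb R/\Z$.
\item[(d)] If $\theta$ is an eigenvalue of $X$, then $e^{i\tau\theta}$ is a root of unity when $\theta\in\Z$ and is transcendental otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $k\geqslant3n^3-2$ so large that $H$ embeds in $R^k$, and regard $S$ as a subset of $R^k$. Let $C_0$ be given by Theorem~\ref{t:adm}, and let $X=\Cay(R^{2k},C_0\cup(\{0\}\times S))$. Part (a) is Theorem~\ref{t:free}, and it implies that $X$ is connected. As $C_0$ is disjoint from $\{0\}\times R^k$, the subgraph induced on $\{0\}\times H$ is $Y$, which gives (b).

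Every character of $H$ extends to $R^k$. Hence the numbers $\theta_S(y)$, $y\in R^k$, are exactly the eigenvalues of $Y$. Since $\theta_{C_0}$ is integer-valued, (c) follows from \eqref{e:sum}. Finally, $e^{i\tau}$ is a root of unity, and an eigenvalue outside $\Z$ is an irrational algebraic number. So (d) follows from Proposition~\ref{p:trans}(a) with $\lambda=i\tau$.
\end{proof}

Taking $S$ to be a multiplicative subgroup places Gauss periods in the spectrum.

\begin{corollary}\label{c:fields}
The following hold for connected abelian Cayley graphs $X$ admitting uniform mixing at a rational multiple $\tau$ of $\pi$.
\begin{itemize}
\item[(a)] Every real abelian number field is generated by the eigenvalues of some such $X$.
\item[(b)] For every prime $p\geqslant5$, there is such an $X$ for which the entries of $U(\tau)$ generate a field of transcendence degree at least $\lfloor(p+1)/4\rfloor$.
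\end{itemize}
\end{corollary}

\begin{proof}
(a) By the Kronecker--Weber theorem, a real abelian field $K$ is the fixed field in $\Q(\zeta)$ of a subgroup $S$ of $R^*$ containing $-1$, for some $n\geqslant3$. The eigenvalues of $Y=\Cay(R,S)$ are the Gauss periods
\[
\sum_{s\in S}\zeta^{sy}=\Tr_{\Q(\zeta)/K}(\zeta^y),\qquad y\in R.
\]
They span $K$ over $\Q$, because the trace is surjective. Now apply Theorem~\ref{t:univ}(c).

(b) Apply Theorem~\ref{t:univ} with $n=p$ and $Y$ the cycle of length $p$. The number $\beta=\zeta+\zeta^{-1}$ has degree $(p-1)/2$. Its powers are integer linear combinations of $1$ and the eigenvalues $\zeta^y+\zeta^{-y}$ of $Y$. By Theorem~\ref{t:univ}(c), each $e^{i\tau\beta^j}$ with $j\geqslant1$ is therefore a root of unity times a product of integer powers of eigenvalues of $U(\tau)$. In particular it is algebraic over the field generated by the entries of $U(\tau)$. The claim follows from Proposition~\ref{p:trans}(b) with $\lambda=i\tau$.
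\end{proof}

\subsection{Conjectural classification}

We now allow arbitrary graphs, and give evidence that Corollary~\ref{c:fields}(a) already lists all the fields that occur at rational multiples of $\pi$.

\begin{notation}
Let $K$ be the field generated by the eigenvalues of a graph $X$. For an eigenvalue $\theta$, put $\theta^\natural=\Tr_{K/\Q}(\theta)/[K:\Q]$. Let $\beta_1,\dots,\beta_s$ be a basis of the free abelian group generated by the numbers $\theta-\theta^\natural$.
\end{notation}

\begin{theorem}\label{t:conv}
Suppose that $X$ admits uniform mixing at a rational multiple $\tau$ of $\pi$. If $e^{i\tau\beta_1},\dots,e^{i\tau\beta_s}$ are algebraically independent over $\Q$, then $K$ is a real abelian field. In particular, this conclusion always holds if Schanuel's conjecture is true.
\end{theorem}

\begin{proof}
The field $K$ is real and Galois over $\Q$. Let $A=\sum_\theta\theta E_\theta$ be the spectral decomposition. An automorphism $\sigma$ of $K$ sends $E_\theta$ to $E_{\sigma(\theta)}$, so $A_0=\sum_\theta\theta^\natural E_\theta$ is a rational matrix. It is diagonalizable with rational eigenvalues, and hence $U_0=\exp(i\tau A_0)$ has its entries in a cyclotomic field $M$.

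Write $A-A_0=\sum_bbP_b$, where $b$ runs over the distinct values of $\theta-\theta^\natural$ and $P_b\neq0$ is the sum of the corresponding $E_\theta$. Then
\[
U(\tau)=\sum_be^{i\tau b}\,U_0P_b.
\]
For $b=\sum_jb_j\beta_j$, let $w^b$ be the Laurent monomial $\prod_jw_j^{b_j}$. Distinct $b$ give distinct monomials. Fix two vertices $\alpha,\alpha'$ of $X$, and set
\[
f(w)=\sum_b(U_0P_b)_{\alpha\alpha'}\,w^b,\qquad
\tilde f(w)=\sum_b\overline{(U_0P_b)_{\alpha\alpha'}}\;w^{-b}.
\]
These Laurent polynomials have algebraic coefficients. Uniform mixing says that $f\tilde f=1/v$ at the point $w_j=e^{i\tau\beta_j}$, where $v$ is the number of vertices. By algebraic independence this holds identically. Thus $f$ is a unit in the ring of Laurent polynomials, and so has just one term.

Since $\sum_bP_b=I$, it follows that each entry of $U_0P_b$ is either $0$ or the corresponding entry of $U_0$. Hence $P_b=U_0^{-1}(U_0P_b)$ has entries in $M$. Now $(A-A_0)P_b=bP_b$ gives $b\in M$, and therefore $K\subseteq M$.

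For the last assertion, note that the $\beta_j$ have trace $0$. So $i\tau,i\tau\beta_1,\dots,i\tau\beta_s$ are linearly independent over $\Q$. Schanuel's conjecture asserts that these $s+1$ numbers and their exponentials generate a field of transcendence degree at least $s+1$. As $e^{i\tau}$ and the $\beta_j$ are algebraic, this forces $\tau,e^{i\tau\beta_1},\dots,e^{i\tau\beta_s}$ to be algebraically independent.
\end{proof}

\begin{conjecture}
A number field is generated by the eigenvalues of a graph admitting uniform mixing at a rational multiple of $\pi$ if and only if it is real and abelian.
\end{conjecture}

The ``if'' part is Corollary~\ref{c:fields}(a). The ``only if'' part is proved here only under the hypothesis of Theorem~\ref{t:conv}.

\subsection{Other problems}

Our counterexamples are nonintegral, and the mixing times we exhibit are rational multiples of $\pi$. They therefore leave open Mullin's conjecture for regular graphs, including the integral case, in which it is equivalent to an affirmative answer to Question~\ref{q:main}.

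\begin{question}
If a regular graph admits uniform mixing at time $\tau$, must $\tau$ be a rational multiple of $\pi$?
\end{question}

We also make no claim that the graph in Theorem~\ref{t:625} is the smallest possible.

\begin{question}
What is the least number of vertices of a nonintegral regular graph admitting uniform mixing?
\end{question}

\end{document}
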